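\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diver}{div}
\newcommand{\dd}{\,d}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\title{An energy method for the higher dimensional conformal Chern--Calabi flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Chen, Ma and Sheng on the conformal
Chern--Calabi flow in complex dimension $n\ge3$. The flow continues as long
as the supremum of its Chern scalar curvature is square integrable in time,
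and it is global and smoothly convergent if that curvature stays bounded in
$L^p$ for some $p>n$. Both proofs rest on one weighted energy inequality,
obtained by integration by parts, whose remainder is a power of the gradient
of the conformal factor. This remainder is estimated on each time slice
separately. No existence theory for rough data, parabolic Schauder estimate
or blow-up argument is needed.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 53E30; Secondary 35K35, 53C55, 35B45.
\smallskip

\noindent\textit{Keywords.} Chern--Calabi flow, Chern scalar curvature,
weighted energy estimates, continuation, smooth convergence.

\section{Introduction}

This paper gives simpler proofs, at full strength, of the convergence theorem
and the continuation theorem of Chen, Ma and Sheng~\cite{CMS26a} for the
conformal Chern--Calabi flow.

Throughout, $(M^n,\omega)$ is a closed connected Hermitian manifold of complex
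dimension $n\ge3$, whose volume form $d\mu=\omega^n/n!$ has total mass one.
Its Chern Laplacian and Chern scalar curvature are
$$
L=g^{i\bar j}\partial_i\partial_{\bar j},\qquad
R=-g^{i\bar j}\partial_i\partial_{\bar j}\log\det(g_{k\bar l}),
$$
and $L^*$ denotes the adjoint of $L$ in $L^2(d\mu)$. A real function $f$
determines the metric $e^f\omega$, with curvature, volume form and energy
\begin{equation}\label{eq:curvature}
R_f=e^{-f}(R-nLf),\qquad d\mu_f=e^{nf}d\mu,\qquad
E(f)=\int_MR_f^2\dd\mu_f.
\end{equation}
We call $f$ \emph{normalized} if $\mu_f(M)=1$. The conformal Chern--Calabi flow
\begin{equation}\label{eq:flow}
f_t=2ne^{-nf}L^*\bigl(e^{(n-1)f}R_f\bigr)-(n-2)R_f^2+(n-2)E(f)
\end{equation}
is the negative $L^2(d\mu_f)$ gradient flow of $E$ among normalized functions.

Ma and Sheng~\cite{MS26} studied this flow on Gauduchon surfaces, where they
proved global existence by an $H^4$ energy estimate and the Adams inequality.
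In higher dimensions the following two theorems were proved
in~\cite[Theorems~1.1 and~1.2]{CMS26a}. The first is a continuation criterion.

\begin{theorem}\label{thm:continuation}
Suppose that $f$ is a smooth solution of \eqref{eq:flow} on a finite interval
$[0,T)$, that $f(0)$ is normalized, and that
$$
\int_0^T\|R_f(t)\|_\infty^2\dd t<\infty.
$$
Then $f$ is the restriction of a smooth normalized solution on
$[0,T+\delta)$, for some $\delta>0$.
\end{theorem}

The second, and the main one, describes the long-time behavior.

\begin{theorem}\label{thm:main}
Suppose that the maximal smooth solution $f$ of \eqref{eq:flow} with smooth
normalized initial value, defined on $[0,T_{\max})$, satisfies
$$
\sup_{0\le t<T_{\max}}\|R_f(t)\|_{L^p(d\mu_{f(t)})}<\infty
$$
for some $p\in(n,\infty)$. Then $T_{\max}=\infty$, and $f(t)$ converges in
every $C^k(M)$, as $t\to\infty$, to a smooth normalized function $f_\infty$.
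This function is a critical point of $E$ under the volume constraint, that is,
\begin{equation}\label{eq:stationary}
-2nL^*\bigl(e^{(n-1)f_\infty}R_{f_\infty}\bigr)
+(n-2)e^{nf_\infty}R_{f_\infty}^2=(n-2)E(f_\infty)e^{nf_\infty}.
\end{equation}
\end{theorem}

Chen, Ma and Sheng have since constructed singular solutions on flat complex
three-tori~\cite{CMS26b}. These show that for $n=3$ one can neither lower the
time exponent in Theorem~\ref{thm:continuation} nor take $p<n$ in
Theorem~\ref{thm:main}. For the K\"ahler Calabi flow, continuation is known
under a Ricci curvature bound by Chen and He~\cite{CH08}, under an $L^p$ scalar
curvature bound with $p>n$ by Li, Zhang and Zheng~\cite{LZZ23}, and under
space-time integral bounds by Li and Zhang~\cite{LZ25}.

Both proofs in~\cite{CMS26a} depend on an existence and smoothing theorem for
initial data controlled only by their size and modulus of continuity. It is
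obtained from a parametrix and a fixed point argument in spaces of the kind
used by Koch and Lamm~\cite{KL12}. Their proof of
Theorem~\ref{thm:continuation} also uses a blow-up argument with parabolic
Schauder estimates, and their proof of Theorem~\ref{thm:main} uses the
gradient inequality of Feehan and Maridakis~\cite{FM20} in a chart on the
constraint.

We replace the smoothing theorem and the blow-up argument by one inequality.
With derivatives taken in the background metric, put
$Y=\int_M(|\nabla^kf|^2+|\nabla f|^{2k})\dd\mu_f$. With no assumption on the
curvature or on the size of $f$, we show that
$$
Y'+\int_Me^{(n-2)f}|\nabla^{k+2}f|^2\dd\mu
\le C\Bigl(1+Y+\int_Me^{(n-2)f}|\nabla f|^{2k+4}\dd\mu\Bigr).
$$
Under the hypothesis of Theorem~\ref{thm:main} the functions $f(t)$ are
equicontinuous, and one more integration by parts absorbs the last integral
into the left side. For Theorem~\ref{thm:continuation} we prove, by an
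elliptic argument, that the last integral is at most $C(1+\|R_f\|_\infty^2Y)$,
so that Gronwall's inequality applies. Finally, a Lagrange multiplier and
interpolation reduce convergence to an unconstrained gradient inequality in a
single Sobolev norm, which we derive from the classical one of \L ojasiewicz.

Several ingredients come from earlier work. The interpolation argument is a
weighted version of Hamilton's~\cite[Section~12]{Ham82}, and such energy
estimates are a standard tool for fourth-order flows; see Kuwert and
Sch\"atzle~\cite{KS02}. The use of small oscillation to absorb a gradient term
goes back to Ladyzhenskaya and Ural'tseva~\cite{LU68}. The convergence argument
is Simon's~\cite{Sim83}. From~\cite{CMS26a} we take the H\"older bound of
Lemma~\ref{lem:holder}, the lower bound of Lemma~\ref{lem:lower} and the use of
a negative moment of $e^f$, and we include short proofs of all three.
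Lemma~\ref{lem:gradient} turns the Harnack step in the blow-up argument
of~\cite[Proposition~4.4]{CMS26a} into an integral inequality at a fixed time,
using a maximal function in the spirit of Maz'ya and
Shaposhnikova~\cite{MS99}. Other fixed-time gradient bounds, on flat
three-tori, appear in~\cite{CMS26b}. Our constants depend on derivatives of the
initial value, and we do not treat the small curvature results
of~\cite[Theorem~1.3 and Corollary~1.4]{CMS26a}.

Section~\ref{sec:variation} collects variational identities and elliptic
estimates. Section~\ref{sec:energy} contains the energy inequality and the
bounds for equicontinuous solutions. Theorem~\ref{thm:continuation} is proved
in Section~\ref{sec:continuation}. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:convergence}, which does not depend on
Section~\ref{sec:continuation}.

\section{Variational identities and elliptic estimates}\label{sec:variation}

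Covariant derivatives, balls and unmarked norms refer to the Riemannian metric
of $\omega$, which has real dimension $2n$ and volume form $d\mu$. The
operators $L$ and $L^*$ both equal $\frac12\Delta$ up to terms of lower order,
and $L1=0$. We write $\bar h=\int_Mh\dd\mu$. Constants may depend on the
background and on fixed exponents. Along a solution they may also depend on its
initial value and on the bounds assumed for it, but never on $t$.

\subsection{Variation and short-time existence}

By \eqref{eq:curvature}, $DE(f)[h]=\int_Mh\,\cG(f)\dd\mu$, where
$$
\cG(f)=-2nL^*\bigl(e^{(n-1)f}R_f\bigr)+(n-2)e^{nf}R_f^2,\qquad
\int_M\cG(f)\dd\mu=(n-2)E(f).
$$
Thus \eqref{eq:flow} reads
\begin{equation}\label{eq:gradient-form}
e^{nf}f_t=-\cG(f)+(n-2)E(f)e^{nf}.
\end{equation}
Integrating, we see that $V=\mu_f(M)$ satisfies $V'=n(n-2)E(f)(V-1)$. So a
solution that starts normalized stays normalized, and then
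\begin{equation}\label{eq:dissipation}
\frac{d}{dt}E(f)=-\int_Mf_t^2\dd\mu_f.
\end{equation}
Note that a normalized function vanishes somewhere, as $M$ is connected.

Let $P^j_s$ stand for any finite sum of contractions
$A*\nabla^{i_1}f*\dots*\nabla^{i_l}f$, in which $A$ is a fixed smooth tensor,
$l\ge0$, $1\le i_1,\dots,i_l\le j$ and $i_1+\dots+i_l\le s$. Then
$\nabla(e^{af}P^j_s)=e^{af}P^{j+1}_{s+1}$ for any constant $a$, and
\eqref{eq:flow} takes the form
\begin{equation}\label{eq:structure}
f_t=e^{-2f}\Bigl(-\frac{n^2}{2}\Delta^2f+P^3_4\Bigr)+(n-2)E(f).
\end{equation}

From parabolic theory we need only short-time existence for smooth data. On a
closed manifold, an equation
$v_\tau=-a(v)\Delta^2v+b(x,v,\nabla v,\nabla^2v,\nabla^3v)$, with $a>0$ and $b$
smooth, has a unique smooth short-time solution for each smooth initial
value~\cite[Theorem~1.1]{MM12}. Let $v$ solve \eqref{eq:structure} without its
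last term, and put $V(\tau)=\int_Me^{nv}\dd\mu$, so that $V'=-n(n-2)E(v)$. As
in~\cite{CMS26a}, the reversible substitution
$$
f=v-\tfrac1n\log V,\qquad dt=V^{-2/n}d\tau
$$
produces a normalized solution of \eqref{eq:flow}, since
$E(v)=V^{1-2/n}E(f)$. Hence \eqref{eq:flow} has a unique smooth short-time
solution from each smooth normalized initial value.

\subsection{A H\"older bound for the conformal factor}

The kernel of $L$ consists of the constants, by the strong maximum principle.
The Calder\'on--Zygmund estimate~\cite[Theorem~9.11]{GT01} therefore gives
\begin{equation}\label{eq:CZ}
\|h-\bar h\|_{W^{2,q}}\le C_q\|Lh\|_{L^q}\qquad(1<q<\infty).
\end{equation}
We also use Trudinger's inequality~\cite{Tru67} in the following form: for all
$a,B>0$,
\begin{equation}\label{eq:trudinger}
\|\nabla h\|_{L^{2n}}\le B\quad\Longrightarrow\quad
\int_Me^{a(h-\bar h)}\dd\mu\le C_{a,B}.
\end{equation}

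\begin{lemma}\label{lem:holder}
Let $p>n$ and $B>0$. The smooth normalized functions $f$ with
$\|R_f\|_{L^p(d\mu_f)}\le B$ form an equicontinuous family.
\end{lemma}

\begin{proof}
We have $\|R-nLf\|_{L^n}=\|R_f\|_{L^n(d\mu_f)}\le B$. By \eqref{eq:CZ} and the
Sobolev inequality, $\nabla f$ is bounded in $L^{2n}$. Jensen's inequality
gives $\bar f\le0$, so \eqref{eq:trudinger} bounds $e^f$ in $L^a$ for every
finite $a$. Now write
$$
R-nLf=e^{(1-n/p)f}\cdot\bigl(e^{nf/p}R_f\bigr).
$$
The second factor has $L^p(d\mu)$ norm at most $B$. By H\"older's inequality,
$Lf$ is bounded in $L^q$ for any fixed $q\in(n,p)$. Thus $f-\bar f$ is bounded
in $W^{2,q}$, which embeds in $C^\alpha$ for some $\alpha>0$.
\end{proof}

\section{Energy estimates and uniform bounds}\label{sec:energy}

Fix an integer $k\ge4$ and let $m=k+2$. For a smooth normalized $f$, set
$d\nu=e^{(n-2)f}d\mu$ and
$$
Y=\int_M\bigl(|\nabla^kf|^2+|\nabla f|^{2k}\bigr)\dd\mu_f,\qquad
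I_j=\int_M|\nabla^jf|^{2m/j}\dd\nu\quad(1\le j\le m).
$$
H\"older's inequality gives $\nu(M)\le1$.

\subsection{Weighted interpolation}

\begin{lemma}\label{lem:interpolation}
For every $\eps>0$ there is $C_\eps$, independent of $f$, such that
$$
I_j\le\eps I_m+C_\eps I_1\qquad(1\le j<m).
$$
\end{lemma}

\begin{proof}
Let $2\le j<m$. Since $2m/j>2$, the tensor $|\nabla^jf|^{2m/j-2}\nabla^jf$ is
$C^1$. We integrate by parts once in $I_j$, and the derivative falls either on
this tensor or on the weight. With $x_i=|\nabla^if|^{1/i}$, so that
$I_i=\int_Mx_i^{2m}\dd\nu$, the result is
$$
I_j\le C\int_Mx_{j-1}^{j-1}
\bigl(x_j^{2m-2j}x_{j+1}^{j+1}+x_1x_j^{2m-j}\bigr)\dd\nu.
$$
Both monomials have degree $2m$ and contain $x_{j-1}$. Young's inequality
therefore gives, for every $\eps>0$,
$$
I_j\le\eps I_{j+1}+C_\eps(I_{j-1}+I_1).
$$
By induction on $j$, we obtain $I_j\le\eps I_{j+1}+C_\eps I_1$ for every
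$\eps>0$. Indeed, this is trivial for $j=1$, and the case $j-1$ lets us bound
$C_\eps I_{j-1}$ in the last display by $\frac12I_j+C_\eps'I_1$. Combining
these inequalities from $j$ to $m-1$ proves the lemma.
\end{proof}

We write $X\simeq X'$ when $X-X'$ has the form
$\int_M(P^{m-1}_{2m}+\nabla^mf*P^{m-1}_m)\dd\nu$. By Young's inequality, such
an integrand is at most $\eps|\nabla^mf|^2+C_\eps(1+\sum_{j<m}x_j^{2m})$ in
absolute value. Hence Lemma~\ref{lem:interpolation} gives
\begin{equation}\label{eq:error}
X\simeq X'\quad\Longrightarrow\quad|X-X'|\le I_m+C(1+I_1).
\end{equation}

\subsection{The energy inequality}

\begin{proposition}\label{prop:energy}
Every smooth normalized solution of \eqref{eq:flow} satisfies
\begin{equation}\label{eq:energy}
Y'+I_m\le C(1+Y+I_1),
\end{equation}
where $C$ depends only on the background, $k$ and $E(f(0))$.
\end{proposition}

\begin{proof}
We have
$$
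Y'=\int_M\Bigl(2\langle\nabla^kf,\nabla^kf_t\rangle
+2k|\nabla f|^{2k-2}\langle\nabla f,\nabla f_t\rangle
+nf_t\bigl(|\nabla^kf|^2+|\nabla f|^{2k}\bigr)\Bigr)e^{nf}\dd\mu.
$$
Insert \eqref{eq:structure}. The spatial constant $(n-2)E(f)$ contributes
$n(n-2)E(f)Y$. Apart from this, the second and third terms have the form
$\int_MP^{m-1}_{2m}\dd\nu$, because $\max\{k,5\}\le m-1$.

In the first term we integrate by parts twice, which pairs the two tensors
\begin{align*}
\diver\diver\bigl(e^{nf}\nabla^kf\bigr)
&=e^{nf}\bigl(\nabla^{k-2}\Delta^2f+P^{m-1}_m\bigr),\\
\nabla^{k-2}f_t
&=e^{-2f}\Bigl(-\frac{n^2}{2}\nabla^{k-2}\Delta^2f+P^{m-1}_m\Bigr).
\end{align*}
Here the terms that arise from commuting covariant derivatives are included in
$P^{m-1}_m$. Consequently
$$
Y'-n(n-2)E(f)Y\simeq-n^2\int_M|\nabla^{k-2}\Delta^2f|^2\dd\nu.
$$

To compare the last integral with $I_m$, recall that for any tensor $S$,
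$$
|\nabla^2S|^2-|\Delta S|^2
=\diver(\nabla S*\nabla^2S)+\nabla S*(\Rm*\nabla S+\nabla\Rm*S),
$$
where $\Rm$ is the background curvature. Integrate this against $d\nu$, first
for $S=\nabla^kf$ and then for $S=\nabla^{k-2}\Delta f$. Commuting derivatives
after each step, we get
$$
I_m\simeq\int_M|\nabla^k\Delta f|^2\dd\nu
\simeq\int_M|\nabla^{k-2}\Delta^2f|^2\dd\nu.
$$
Thus $Y'-n(n-2)E(f)Y\simeq-n^2I_m$. Since $E(f)\le E(f(0))$ and $n^2\ge2$, the
proposition follows from \eqref{eq:error}.
\end{proof}

\subsection{Equicontinuous solutions}

\begin{proposition}\label{prop:bounds}
Let $f$ be a smooth normalized solution of \eqref{eq:flow} on $[0,T)$, where
$T\le\infty$, and suppose that the functions $f(t)$ are equicontinuous on $M$.
Then $f(t)$ and $f_t(t)$ are bounded in every $C^k(M)$, uniformly in $t$. If
$T<\infty$, the solution extends smoothly beyond $T$.
\end{proposition}

\begin{proof}
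Each $f(t)$ has a zero, so equicontinuity bounds $f$ uniformly. In particular
$\mu$, $\nu$ and $\mu_f$ are uniformly comparable. Let $\eta>0$. By the
Arzel\`a--Ascoli theorem there is a finite set of smooth functions such that
each $f(t)$ is within $\eta$, in the supremum norm, of some member $h$ of this
set. Integration by parts and Young's inequality give
\begin{align*}
\int_M|\nabla f|^{2m}\dd\mu
&=\int_M|\nabla f|^{2m-2}\langle\nabla f,\nabla h\rangle\dd\mu
-\int_M(f-h)\diver\bigl(|\nabla f|^{2m-2}\nabla f\bigr)\dd\mu\\
&\le C_\eta+C\eta(I_1+I_2),
\end{align*}
with $C$ independent of $\eta$. Since $I_2\le I_m+CI_1$ by
Lemma~\ref{lem:interpolation}, it follows that $I_1\le\eps I_m+C_\eps$ for
every $\eps>0$. Also $Y\le C(1+I_1+I_k)$, so the same lemma gives
$Y\le\eps I_m+C_\eps$. For small $\eps$, \eqref{eq:energy} now becomes
$$
Y'+Y\le C.
$$
Thus $Y$ is bounded on $[0,T)$ for each $k\ge4$. Sobolev embedding bounds $f$
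in every $C^k$, and \eqref{eq:flow} then bounds $f_t$.

If $T<\infty$, these bounds show that $f(t)$ converges smoothly as
$t\uparrow T$. We restart the flow from the limit. The resulting solution is
smooth across $T$, because the equation determines all time derivatives from
the spatial ones.
\end{proof}

\section{Continuation under an integral curvature bound}\label{sec:continuation}

In this section we write $K=\|R_f\|_\infty$. By \eqref{eq:curvature},
\begin{equation}\label{eq:laplacian}
|Lf|\le C+Ke^f.
\end{equation}

\subsection{A weighted gradient estimate}

We use three classical facts. Let $r_0>0$ be small in terms of the background,
let $0<r\le r_0$, and let $2n<q<2m$. For smooth $u$, define
$$
G(x)=\sup_{\rho>0}\Bigl(\frac1{\mu(B_\rho(x))}
\int_{B_\rho(x)}|\nabla u|^q\dd\mu\Bigr)^{1/q}.
$$
The Hardy--Littlewood maximal theorem~\cite[Chapter~III]{CW71} and Morrey's
inequality~\cite[Chapter~7]{GT01} give
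\begin{equation}\label{eq:maximal}
\|G\|_{L^{2m}}\le C_0\|\nabla u\|_{L^{2m}},\qquad
\sup_{B_r(x)}|u-u(x)|\le CrG(x).
\end{equation}
The Harnack inequality followed by the interior gradient
estimate~\cite[Theorems~8.17, 8.18 and~8.32]{GT01} gives
\begin{equation}\label{eq:harnack}
r|\nabla v(x)|\le C\Bigl(v(x)+r^2\sup_{B_r(x)}|Lv|\Bigr)
\qquad\text{for smooth $v\ge0$ on $B_r(x)$.}
\end{equation}
The constants do not depend on $x$ or $r$.

\begin{lemma}\label{lem:gradient}
If $m>n$, every smooth normalized $f$ satisfies $I_1\le C(1+K^2Y)$, where $C$
depends only on the background and $m$.
\end{lemma}

\begin{proof}
Let $\sigma=(n-2)/(2m)$, which is positive because $n\ge3$. Take
$u=e^{\sigma f}$ and $q=2m-1$, so that
$|\nabla u|^{2m}d\mu=\sigma^{2m}|\nabla f|^{2m}d\nu$. Define
$$
\Omega=\{x\in M:G(x)\le2C_0|\nabla u(x)|\}.
$$
By the first inequality in \eqref{eq:maximal}, the complement of $\Omega$
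carries at most the fraction $2^{-2m}$ of $\int_M|\nabla u|^{2m}\dd\mu$. Hence
\begin{equation}\label{eq:half}
I_1\le2\int_\Omega|\nabla f|^{2m}\dd\nu.
\end{equation}

We claim that
\begin{equation}\label{eq:pointwise}
|\nabla f|^2\le C(1+Ke^f)\qquad\text{on }\Omega.
\end{equation}
Let $\Lambda\ge1$ be a constant to be chosen, and let $x\in\Omega$. We may
assume that $|\nabla f(x)|\ge\Lambda/r_0$. Put $r=\Lambda/|\nabla f(x)|$. Then
$rG(x)\le2C_0\sigma\Lambda u(x)$, so the second inequality in
\eqref{eq:maximal} gives $u\le(1+C\Lambda)u(x)$ on $B_r(x)$. In other words,
$$
\sup_{B_r(x)}f-f(x)\le\sigma^{-1}\log(1+C\Lambda).
$$
Together with \eqref{eq:laplacian}, this gives $|Lf|\le C_\Lambda(1+Ke^{f(x)})$
on $B_r(x)$. Applying \eqref{eq:harnack} to $v=\sup_{B_r(x)}f-f$, we find
$$
\Lambda\le C\log(1+C\Lambda)+C_\Lambda r^2\bigl(1+Ke^{f(x)}\bigr),
$$
where $C$ does not depend on $\Lambda$. Fix $\Lambda$ so large that the first
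term on the right is at most $\Lambda/2$. Then $r^{-2}\le C(1+Ke^{f(x)})$,
which proves \eqref{eq:pointwise}.

At each point of $\Omega$ we thus have either $|\nabla f|\le C$ or
$|\nabla f|^4\le CK^2e^{2f}$. Since $2m=2k+4$, it follows that
$$
|\nabla f|^{2m}\le C+CK^2e^{2f}|\nabla f|^{2k}\qquad\text{on }\Omega.
$$
Insert this in \eqref{eq:half}, and use $\nu(M)\le1$ and $e^{2f}d\nu=d\mu_f$.
\end{proof}

\subsection{A lower bound for the conformal factor}

A bound for $Y$ says little where $e^f$ is small. To control that region we
use the following estimate, a version of~\cite[Lemma~4.2]{CMS26a}, which we
prove with a barrier.

\begin{lemma}\label{lem:lower}
Let $\rho>0$. If a smooth function $f$ satisfies $f\ge-1$ on some ball of
radius $\rho$, then $e^{-f}\le C_\rho(1+K)$ on $M$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many balls of radius $\rho/2$. Then $f\ge-1$ on one of
them, say $B$, and it suffices to find a constant for each $B$. Let
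$\chi\ge0$ be a nonzero smooth function supported in $B$. The range of $L$ has
codimension one, since $L$ has index zero, and it does not contain $\chi$, by
the strong maximum principle. So $1-c\chi$ lies in the range for some constant
$c$. Hence there is a smooth $\psi$ on $M$, independent of $f$, with
$nL\psi=1+\|R\|_\infty$ outside $B$.

Let $x$ be a minimum point of $f-\psi$. If $x\in B$, then $e^{-f(x)}\le e$. If
$x\notin B$, then $Lf(x)\ge L\psi(x)$, so $e^fR_f=R-nLf\le-1$ at $x$, and
$e^{-f(x)}\le K$. In both cases the lemma follows from
$f\ge f(x)-2\|\psi\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Take $k=4n$. Proposition~\ref{prop:energy} and Lemma~\ref{lem:gradient} give
$Y'\le C(1+K^2)(1+Y)$. Since $K^2$ is integrable on $[0,T)$, Gronwall's
inequality yields
\begin{equation}\label{eq:weighted}
\sup_{0\le t<T}\int_Me^{nf}|\nabla f|^{8n}\dd\mu<\infty.
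\end{equation}
Thus $\nabla e^{f/8}$ is bounded in $L^{8n}$, and the functions $e^{f(t)/8}$
are equicontinuous. Each of them takes the value one, so $f(t)\ge-1$ on some
ball whose radius is independent of $t$. Lemma~\ref{lem:lower} and
\eqref{eq:laplacian} now give
\begin{equation}\label{eq:inverse}
e^{-f}(1+|Lf|)\le C(1+K).
\end{equation}

Following~\cite[Lemma~4.5]{CMS26a}, consider $J=\int_Me^{-nf}\dd\mu$. We use
the chain rule $L(e^{-af})=e^{-af}(\frac{a^2}2|\nabla f|^2-aLf)$. By
\eqref{eq:flow},
\begin{align*}
J'&=-2n^2\int_Me^{(n-1)f}R_f\,L(e^{-2nf})\dd\mu
+n(n-2)\int_M\bigl(R_f^2-E(f)\bigr)e^{-nf}\dd\mu\\
&\le CK\int_Me^{-(n+1)f}\bigl(|\nabla f|^2+|Lf|\bigr)\dd\mu+CK^2J.
\end{align*}
Integrating the chain rule with $a=n+1$ gives
$$
\frac{(n+1)^2}2\int_Me^{-(n+1)f}|\nabla f|^2\dd\mu
=\int_Me^{-(n+1)f}\bigl((n+1)Lf+L^*1\bigr)\dd\mu.
$$
Hence $J'\le C(1+K^2)J$ by \eqref{eq:inverse}, and $J$ is bounded on $[0,T)$.
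By \eqref{eq:weighted} and the Cauchy--Schwarz inequality,
$$
\Bigl(\int_M|\nabla f|^{4n}\dd\mu\Bigr)^2
\le J\int_Me^{nf}|\nabla f|^{8n}\dd\mu\le C.
$$
So the functions $f(t)$ are equicontinuous by Morrey's inequality, and
Proposition~\ref{prop:bounds} extends the solution.
\end{proof}

\section{Global existence and smooth convergence}\label{sec:convergence}

Let $f_\infty$ be a smooth normalized solution of \eqref{eq:stationary}. We
remove the volume constraint by introducing the functional
$$
F(f)=E(f)-\frac{n-2}{n}E(f_\infty)\int_Me^{nf}\dd\mu.
$$
Its $L^2(d\mu)$ gradient is $\cM(f)=\cG(f)-(n-2)E(f_\infty)e^{nf}$, which
vanishes at $f_\infty$. Fix an integer $\ell>n$, so that $H^\ell(M)$ is a
Banach algebra.

The inequality of \L ojasiewicz~\cite{Loj63} states that if $\Gamma$ is real
analytic near the origin of a finite-dimensional Euclidean space, then
$|\Gamma(\xi)-\Gamma(0)|^\theta\le C|\nabla\Gamma(\xi)|$ near the origin, for
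some $\theta\in[1/2,1)$. Simon's reduction~\cite{Sim83} transfers it to $F$.

\begin{lemma}\label{lem:ls}
There are $\theta\in[1/2,1)$ and $C>0$ such that, for all $f$ in an
$H^{\ell+4}$ neighborhood of $f_\infty$,
$$
|F(f)-F(f_\infty)|^\theta\le C\|\cM(f)\|_{H^\ell}.
$$
\end{lemma}

\begin{proof}
The functional $F$ and the map $\cM:H^{\ell+4}\to H^\ell$ are real analytic,
being built from linear operators, products and exponentials. The derivative
$D\cM(f_\infty)$ is a symmetric elliptic operator with smooth coefficients and
principal part $\frac{n^2}2e^{(n-2)f_\infty}\Delta^2$. Let $\Pi$ be the $L^2$
projection onto its finite-dimensional kernel $N$. Then $D\cM(f_\infty)+\Pi$ is
an isomorphism from $H^{\ell+4}$ to $H^\ell$. By the inverse function theorem,
$$
\Phi(f)=\cM(f)+\Pi(f-f_\infty)
$$
has an analytic inverse $\Psi$ on a small ball about $0$ in $H^\ell$, with
$\Psi(0)=f_\infty$. Put $\Gamma=F\circ\Psi$. On a smaller ball, $\cM\circ\Psi$
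is Lipschitz, and $\|D\Gamma\|\le C\|\cM\circ\Psi\|_{H^\ell}$ by the chain
rule.

For $f$ near $f_\infty$, let $\xi=\Pi(f-f_\infty)$ and
$\beta=\|\cM(f)\|_{H^\ell}\le1$. The segment from $\Phi(f)$ to $\xi$ has length
$\beta$, and $\cM\circ\Psi$ has norm $\beta$ at $\Phi(f)$. Hence
$\|D\Gamma\|\le C\beta$ on this segment, and so
$|F(f)-\Gamma(\xi)|\le C\beta^2$. The inequality of \L ojasiewicz for
$\Gamma|_N$ gives $|\Gamma(\xi)-F(f_\infty)|\le C\beta^{1/\theta}$. Since
$1/\theta\le2$, adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:holder} and Proposition~\ref{prop:bounds},
$T_{\max}=\infty$, and $f$ and $f_t$ are bounded in every $C^k$. By
\eqref{eq:dissipation} there are times $t_j\to\infty$ with
$\|f_t(t_j)\|_{L^2}\to0$. After passing to a subsequence, $f(t_j)$ converges
smoothly to a normalized function $f_\infty$, which solves
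\eqref{eq:stationary} by \eqref{eq:gradient-form}. The quantity
$$
D(t)=E(f(t))-E(f_\infty)=F(f(t))-F(f_\infty)
$$
decreases to zero. If it vanishes at a finite time, the solution is stationary
from then on and we are done. So assume that $D>0$.

Because all derivatives are uniformly bounded, interpolation gives, for every
$\lambda\in(0,1)$,
\begin{equation}\label{eq:upgrade}
\|f_t\|_{H^\ell}\le C_\lambda\|f_t\|_{L^2}^\lambda,\qquad
\|f-f_\infty\|_{H^k}\le C_k\|f-f_\infty\|_{L^2}^{1/2}\quad(k\ge0).
\end{equation}
In particular, there is $\rho>0$ such that Lemma~\ref{lem:ls} applies to $f(t)$
whenever $\|f(t)-f_\infty\|_{L^2}<\rho$. By \eqref{eq:gradient-form},
$\cM(f)=e^{nf}\bigl((n-2)D-f_t\bigr)$. At such times we therefore have
$$
D^\theta\le CD+C\|f_t\|_{H^\ell}.
$$
For large $t$ the term $CD$ can be absorbed, since $\theta<1$ and $D\to0$.
Choose $\lambda\in(\theta,1)$ in \eqref{eq:upgrade} and put
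$\kappa=\theta/\lambda<1$. Then $D^\kappa\le C\|f_t\|_{L^2}$, and
\eqref{eq:dissipation} gives
$$
\|f_t\|_{L^2}\le-C\frac{d}{dt}D^{1-\kappa}.
$$
Consequently, for large $j$ and for as long after $t_j$ as
$\|f-f_\infty\|_{L^2}$ stays below $\rho$,
$$
\|f(t)-f_\infty\|_{L^2}\le\|f(t_j)-f_\infty\|_{L^2}+CD(t_j)^{1-\kappa}.
$$
The right side tends to zero as $j\to\infty$. Once it is smaller than $\rho$,
the left side can never reach $\rho$, so the estimate holds for all
$t\ge t_j$. Thus $f(t)\to f_\infty$ in $L^2$, and \eqref{eq:upgrade} gives
convergence in every $C^k$.
\end{proof}

\end{document}
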